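\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{sect}[theo]{}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\H{{\rm H}}
\def\cO{{\mathcal O}}
\def\Sp{{\rm Sp}}
\def\GL{{\rm GL}}
\def\Or{{\rm O}}
\def\Ga{\Gamma}
\def\ov{\overline}
\def\dg{\dagger}

\title[Brauer groups of abelian varieties]{The optimal exponent in the finiteness theorem for the Brauer group of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ and stable Faltings height $h$ over a number field of degree $d$, and let $X$ be a torsor under $A$. We prove that the transcendental Brauer group of $X$ has order at most $c(g)(d\max\{1,h,\log d\})^{g(g-1)}$. The exponent of $d$ is best possible for every $g$. For abelian varieties of CM type we bound the whole Galois invariant part of the geometric Brauer group by $c(g,\varepsilon)d^{g(g-1)+\varepsilon}$.
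\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a field $k$ of characteristic zero. Put $\ov X=X\times_k\ov k$ and $\Ga=\Gal(\ov k/k)$, and let $\Br_1(X)$ be the kernel of $\Br(X)\to\Br(\ov X)$. The transcendental Brauer group $\Br(X)/\Br_1(X)$ is a subgroup of $\Br(\ov X)^\Ga$. Skorobogatov and Zarhin \cite[Thm.~1.1]{SZ} proved that both groups are finite when $k$ is finitely generated and $X$ is a torsor under an abelian variety $A$. Their argument gives no estimate.

For an abelian variety $A$ over a number field $k$ of degree $d$ we write $h(A)$ for the stable Faltings height, and set
$$D=D(A/k)=d\max\{1,h(A),\log d\}.$$
Estimates in terms of $D$ go back to the work of Masser and W\"ustholz \cite{MW93,MW95}. Effective bounds for the Brauer groups of principally polarized abelian surfaces were obtained in \cite{CTTV}. In arbitrary dimension, Gaudron and R\'emond \cite{GR23} bounded $\#\Br(\ov A)^\Ga$ explicitly by a power of $D$. They also proved that $\#A(k)_{\rm tors}\le(6g)^{8g}D^g$, where $g=\dim A$, and here the exponent of $d$ is optimal, see \cite{LLZ}. To our knowledge the corresponding exponent for the Brauer group has not been determined.

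\smallskip
{\it Question. What is the least $\kappa=\kappa(g)$ such that $\#(\Br(X)/\Br_1(X))\ll_gD^\kappa$?}
\smallskip

Fix an embedding $\ov k\hookrightarrow\C$. Let $T\subset\H^2(A(\C),\Z)$ be the orthogonal complement to $\NS(\ov A)$ for the form $x\cup y\cup{\mathcal L}^{g-2}$, where $\mathcal L$ is a polarization. Let $\nu(A)$ be the exponent of the finite group $\H^2(A(\C),\Z)/(\NS(\ov A)\oplus T)$. It depends only on $A_\C$. For instance, it divides $g$ if $A$ is principally polarized of geometric Picard number $1$.

Our results are as follows.

\begin{theo}\label{t1}
Let $g\ge2$. There is an effectively computable constant $c(g)$ such that, for every torsor $X$ under an abelian variety $A$ of dimension $g$ over a number field $k$,
\begin{itemize}
\item[(i)] $\#(\Br(X)/\Br_1(X))\le c(g)\,D^{g(g-1)}$;
\item[(ii)] $\#\Br(\ov X)^\Ga\le c(g)\,\nu(A)^{g(2g-1)}D^{g(g-1)}$.
\end{itemize}
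If $A$ is the $g$-th power of a CM elliptic curve, then the ratio of $\#(\Br(A_{k'})/\Br_1(A_{k'}))$ to $[k':\Q]^{g(g-1)}$ is unbounded as $k'$ ranges over the finite extensions of $k$.
\end{theo}

\begin{theo}\label{t2}
Let $X$ be a torsor under an abelian variety $A$ of dimension $g$ over a number field of degree $d$. If $\ov A$ is of CM type, then for every $\varepsilon>0$
$$\#\Br(\ov X)^\Ga\le c(g,\varepsilon)\,d^{g(g-1)+\varepsilon}.$$
\end{theo}

\begin{rema}
Thus $\kappa(g)=g(g-1)=2h^{2,0}(X)$. The last assertion of Theorem \ref{t1} also shows that $\log d$ cannot be omitted from $D$, nor $\varepsilon$ from Theorem \ref{t2}.
\end{rema}

The existence of a bound in terms of $g$ and $d$ in the CM case is a theorem of Orr and Skorobogatov \cite{OS}. Explicit bounds for products of two CM elliptic curves are given in \cite{BJN}.

Our transcendence input is an estimate for the discriminant of the order $R$ generated by the Galois action on the Tate modules. The idea of controlling everything by one discriminant, and this estimate, are in substance due to Gaudron and R\'emond \cite{GR23}. What is new is a local inequality, Proposition \ref{main}, which compares the Brauer group with the discriminants of the quotients of $R$ without any loss in the exponent. It rests on two observations. If $\Ga$ acts by scalars modulo $\ell^e$, then the Weil pairing forces the symmetric part of $R$ to be scalar modulo $\ell^{2e}$. If $\Ga$ does not act by scalars modulo $\ell$, then the Tate module needs fewer generators over $R$ than over $\Z_\ell$.

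In the setting of \cite{SZ} we obtain the following statement.

\begin{cor}\label{fg}
Let $X$ be a torsor under an abelian variety of dimension $g$ over a field $k$ finitely generated over $\Q$. For all extensions $k'/k$ of finite degree $m\ge2$ we have
$$\#\Br(\ov X)^{\Gal(\ov k/k')}\ll_X(m\log m)^{g(g-1)}.$$
\end{cor}

Two problems remain open. It is conjectured that the height is not needed at all, see \cite{OSZ}, and we prove this only in the CM case. We also do not know whether the factor involving $\nu(A)$ can be removed from Theorem \ref{t1}(ii) in general.

In Section \ref{s2} we introduce the order $R$ and bound its discriminant. Section \ref{s3} is purely algebraic and contains the local inequality. Theorem \ref{t1} and Corollary \ref{fg} are proved in Section \ref{s4}, and Theorem \ref{t2} in Section \ref{s5}.

\section{The Galois order, $\H^2$ and the Brauer group}\label{s2}

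Implied constants depend only on $g$ unless we say otherwise. Enlarging $k$ can only enlarge the groups in Theorems \ref{t1} and \ref{t2}. So, at the price of an extension of bounded degree, we assume that the points of order $24$ of $A$ are defined over $k$. Then so are all the endomorphisms of $\ov A$, see \cite{Si}.

\begin{sect}\label{order}
Let $\Lambda=\H_1(A(\C),\Z)$ and $V=\Lambda\otimes\Q$, so that $T_\ell(A)=\Lambda\otimes\Z_\ell$. Let $C\subset\End(V)$ be the centralizer of $\End(A)$. This semisimple algebra is generated by the Lie algebra of the Hodge group, and the Hodge substructures of a power of $V$ are its $C$-submodules.

By the theorems of Faltings \cite{F,F86} (see also \cite{Z85}), the image of $\Z_\ell[\Ga]$ in $\End(T_\ell(A))$ has finite index in $(C\cap\End(\Lambda))\otimes\Z_\ell$, and this index is $1$ for almost all $\ell$. Hence there is a unique order $R\subset C$ such that $R\otimes\Z_\ell$ is the image of $\Z_\ell[\Ga]$ for all $\ell$. It depends only on the $k$-isogeny class of $A$. We write $\Delta(R)$ for the absolute value of its discriminant with respect to the reduced trace.

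Taking adjoints with respect to a polarization defines an involution $\dg$ of $C$. For $\gamma\in\Ga$ we have $\gamma^\dg=\chi_\ell(\gamma)\gamma^{-1}$, where $\chi_\ell$ is the cyclotomic character. Thus $R^\dg=R$.
\end{sect}

For completeness we deduce the estimate that we need from the period theorem \cite[Thm.~1.3]{GR14}. That theorem implies the following. Let $(A',{\mathcal L})$ be a polarized abelian variety over $k$, let $\omega\ne0$ be a period, and let $A'_\omega$ be the smallest abelian subvariety of $A'_\C$ whose tangent space contains $\omega$. Then
\begin{equation}\label{period}
(\deg_{\mathcal L}A'_\omega)^{1/\dim A'_\omega}\ll_{\dim A'}d\,\|\omega\|^2\max\{1,h(A'),\log(d\|\omega\|^2)\},
\end{equation}
where the norm is given by the Riemann form of $\mathcal L$. We also use the standard properties of $h$, recalled in \cite{GR14}. It is additive on products, invariant under duality, and bounded below in terms of the dimension. It changes by at most $\frac12\log\deg\varphi$ under an isogeny $\varphi$.

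\begin{prop}[cf.\ \cite{GR23}]\label{disc}
For every non-zero central idempotent $u\in C$ we have $\Delta(uR)\ll D^{\dim uC}$.
\end{prop}

\begin{proof}
First let $u=1$, and put $c=\dim C$, $\Delta=\Delta(R)$. Replacing $A$ by $(A\times A^t)^4$ does not change $R$, so by Zarhin's trick \cite{Z85} we can assume that $A$ is principally polarized. Then $\Lambda$ has covolume $1$. Its non-zero vectors have norm $\gg D^{-1/2}$ by \cite[Thm.~1.1]{GR14}, so all its successive minima are $\ll D^g$.

Multiply an orthonormal basis of $V_\R$ by a sufficiently large $M\asymp D^g$ and approximate the result by vectors $e_1,\dots,e_{2g}\in\Lambda$. Then $\omega=(e_1,\dots,e_{2g})\in\Lambda^{2g}$ satisfies
$$\|x\omega\|\asymp M\|x\|_{\rm HS}\quad\text{for all }x\in\End(V_\R),$$
where $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm. Since $|{\rm tr}(xy)|\le\|x\|_{\rm HS}\|y\|_{\rm HS}$, the covolume of $R\omega$ is $\gg M^c\Delta^{1/2}$.

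Let $n=[C\omega\cap\Lambda^{2g}:R\omega]$. The $e_j$ span a subgroup of index $\ll M^{2g}$ in $\Lambda$, and $R$ has index at most $\Delta^{1/2}$ in $C\cap\End(\Lambda)$. Hence $\log n\ll\log(2D\Delta)$. The lattice $\Lambda'=R\omega+n\Lambda^{2g}$ is $R$-stable, so it defines an isogeny $A'\to A^{2g}$ over $k$, and
$$h(A')\le2gh(A)+2g^2\log n.$$
Give $A'$ the pull-back of the product polarization. The period lattice of $A'_\omega$ is $C\omega\cap\Lambda'=R\omega$, so the degree of $A'_\omega$ is $(c/2)!$ times the covolume of $R\omega$. Now (\ref{period}) gives $\Delta^{1/c}\ll D+d\log\Delta$. As $D\ge d\log d$, this implies $\Delta^{1/c}\ll D$.

In general, $u$ lies in the dual of $R$ for the reduced trace form, so $\Delta u\in R$. Therefore the $R$-stable lattice $u\Lambda\oplus(1-u)\Lambda$ contains $\Lambda$ with index at most $\Delta^{2g}$. It follows that the abelian variety over $k$ with period lattice $u\Lambda$ has height at most $h(A)+O(\log2D)$. Its order is $uR$, and we apply the first case to it.
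\end{proof}

\begin{lem}\label{brauer}
Let $B$ be the image of $\H^2(\ov A,\Q/\Z(1))^\Ga$ in $\Br(\ov A)$. Then $B$ contains $\Br(X)/\Br_1(X)$ and $\nu(A)\Br(\ov X)^\Ga$. Its $\ell$-primary part $B(\ell)$ is dual to the torsion subgroup of the coinvariants $(\wedge^2T_\ell(A)(-1))_\Ga$.
\end{lem}

\begin{proof}
Translations act trivially on \'etale cohomology, so $\H^2(\ov X,\mu_n)=\H^2(\ov A,\mu_n)$ as Galois modules. By the Kummer sequence, $\Br(\ov X)=\Br(\ov A)$ is the quotient of $\H^2(\ov A,\Q/\Z(1))$ by $\NS(\ov A)\otimes\Q/\Z$, and every element of $\Br(X)$ lifts to $\H^2(X,\Q/\Z(1))$. This gives the first inclusion.

The projection to $T\otimes\Q_\ell$, multiplied by $\nu(A)$, is a Galois equivariant map from $\H^2(\ov A,\Z_\ell(1))/(\NS(\ov A)\otimes\Z_\ell)$ to $\H^2(\ov A,\Z_\ell(1))$. It lifts multiplication by $\nu(A)$, which gives the second inclusion.

Finally, $\H^2(\ov A,\Q_\ell/\Z_\ell(1))^\Ga$ is the Pontryagin dual of $(\wedge^2T_\ell(A)(-1))_\Ga$. By Faltings' theorems its maximal divisible subgroup is $\NS(\ov A)\otimes\Q_\ell/\Z_\ell$.
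\end{proof}

\section{Orders with involution}\label{s3}

\begin{sect}\label{setup}
In this section $\cO$ is a complete discrete valuation ring with uniformizer $\pi$, infinite residue field, and fraction field $K$ of characteristic zero. We write $|F|$ for the length of an $\cO$-module $F$, and $\delta=|\cO/2|$. If $F$ has finite length, put $f_j(F)=\dim\pi^{j-1}F/\pi^jF$. This sequence is non-increasing, and
$$|F|=\sum_jf_j(F),\qquad|{\wedge^2F}|=\sum_j\binom{f_j(F)}2,\qquad|F\otimes F'|=\sum_jf_j(F)f_j(F').$$
In particular, $|{\wedge^2F}|\le\frac{m-1}2|F|$ if $F$ is generated by $m\ge1$ elements.

Let $C=\prod_{i\in I}\End_K(V_i)$, where $\dim V_i=n_i$, and let $\dg$ be a $K$-linear involution of $C$, with eigenspaces $C^+$ and $C^-$. It permutes the factors by an involution $i\mapsto i^*$ of $I$. The elements of $I$ are called {\sl types}, and the orbits $\{i,i^*\}$ are called {\sl atoms}. For $S\subset I$ let $C_S$ be the corresponding factor of $C$ and $c_S$ its dimension. If $S=S^*$, put $c_S^+=\dim C_S^+$. With $n=n_i$, there are three kinds of atoms:
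$$\begin{array}{c|l|c|c}
\text{kind}&&c&c^+\\\hline
\Sp_n&i=i^*,\ \dg\text{ is the adjoint for an alternating form}&n^2&n(n-1)/2\\
\Or_n&i=i^*,\ \dg\text{ is the adjoint for a symmetric form}&n^2&n(n+1)/2\\
\GL_n&i\ne i^*&2n^2&n^2
\end{array}$$
We assume that $n$ is even and at least $4$ for all atoms $\Or_n$. The atoms $\GL_1$ and $\Sp_2$ have $c^+=1$ and are called {\sl small}. The others are called {\sl large}.

Let $R\subset C$ be a $\dg$-stable $\cO$-order, and $R_S$ its image in $C_S$. A {\sl lattice of type} $i$ is an $R$-stable lattice in $V_i$. Given such lattices $L_i$, put
$$E_S=\prod_{i\in S}\End(L_i),\qquad v(S)=|E_S/R_S|.$$
Then $2v(S)$ is the valuation of the discriminant of $R_S$, so $v(S)$ does not depend on the $L_i$. For disjoint $S$ and $S'$ we have
\begin{equation}\label{incr}
v(S\cup S')-v(S)=|E_{S'}/(R_{S\cup S'}\cap C_{S'})|\ge v(S').
\end{equation}
The middle term can only grow when $S$ grows.

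For $R$-modules $L$ and $M$, let $L\otimes_RM$ and $\wedge^2_RM$ be the quotients of $L\otimes M$ and $\wedge^2M$ by the relations $rx\otimes y=x\otimes r^\dg y$, $r\in R$. Let $t(L,M)$ and $t(M)$ be the lengths of their torsion submodules. Then
\begin{equation}\label{add}
t(L\oplus M)=t(L)+t(M)+t(L,M).
\end{equation}

We call $R$ {\sl admissible} if it is generated as an $\cO$-algebra by elements $z$ with $z+z^\dg\in\cO$ and, when $\delta=0$, elements $\gamma$ with $\gamma\gamma^\dg=1$. This property passes to $R_S$ when $S=S^*$. {\sl All orders in this section are admissible.}

A quantity $t$ attached to $R$ and to some lattices has {\sl cost at most} $x$ if
$$t\le\sum_{S\subset I}a_Sv(S)+b\delta,\qquad\text{where}\quad a_S\ge0,\quad\tfrac12\sum_Sa_Sc_S\le x.$$
Here $a_S$ and $b$ may depend only on the involution of $I$, the kinds of the atoms, and the number of lattices of each type.
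\end{sect}

\begin{prop}\label{main}
Let $M$ be a direct sum of lattices, $m_i$ of which have type $i$. Assume that $m_i=m_{i^*}$, and that $m_i$ is even for the atoms $\Or_n$. If $\rk M=2g$, then $t(M)$ has cost at most $g(g-1)$.
\end{prop}

We call $g(g-1)$ the {\sl expected cost} of $t(M)$, and $\frac12\rk L\rk M$ that of $t(L,M)$. These numbers are compatible with (\ref{add}). A {\sl unit} is one lattice for an atom $\Sp_n$, a sum of two lattices for an atom $\Or_n$, or a sum of one lattice of each type for an atom $\GL_n$. Thus $M$ is a direct sum of units.

We say that $R$ is {\sl scalar} on $L$ if it acts on $L/\pi L$ through a homomorphism $\chi:R\to\cO/\pi$. If not, then $L$ is generated over $R$ by $\rk L-1$ elements. If $R$ is scalar on $L$ and $L'$, with characters $\chi$ and $\chi'\ne\chi\circ\dg$, then $L\otimes_RL'=0$ by Nakayama's lemma. The eigenvalues of $r$ on $V_i$ are those of $r^\dg$ on $V_{i^*}$, so $\chi'=\chi\circ\dg$ whenever $L$ and $L'$ have types $i$ and $i^*$.

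\begin{lem}\label{row}
Let $L$ be a lattice of type $i$, generated over $R$ by $\mu$ elements. If $i^*\in S$, then $\sum_{j\in S}n_jt(L,L_j)\le\mu\,v(S)$ for any lattices $L_j$ of type $j$.
\end{lem}

\begin{proof}
The involution makes $L$ a right $R_S$-module. As a left module, $E_S$ is $\bigoplus L_j^{n_j}$. The map $L\to L\otimes_RE_S$ is injective, because it is an isomorphism after tensoring with $K$. So the torsion of $L\otimes_RE_S$ embeds into the cokernel $L\otimes_R(E_S/R_S)$, which is a quotient of $(E_S/R_S)^\mu$.
\end{proof}

In the next lemma $M$ is a direct sum of lattices in which every type occurs, and $Y$ is a direct sum of modules $L\otimes L'$ and $\wedge^2L$ formed from these lattices. Let $N\subset Y$ be the submodule of relations, $\rho$ its rank, and $t$ the length of the torsion of $Y/N$. Put $c=c_I$ and $c^+=c_I^+$.

\begin{lem}\label{scale}
{\rm(a)} Let $E=C\cap\End(M)$. If $R$ acts on $M/\pi^eM$ by scalars, where $e\ge1$, then $R\subset(E\cap(K+C^-))+\pi^{2e}E$.

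{\rm(b)} Let $a_S\ge0$, and suppose that $\rho\le a_I(c+c^+-2)$. If the inequality $t\le\sum a_Sv(S)+b\delta$ holds for the admissible orders that preserve the given lattices and are not scalar on $M$, then it also holds for those that are scalar on $M$.
\end{lem}

\begin{proof}
Suppose that $R$ is scalar on $M$. Its character is $\dg$-invariant, so a generator $\gamma$ with $\gamma\gamma^\dg=1$ is congruent to $\pm1$ modulo $\pi$. We can assume the sign is $+$. Then
\begin{equation}\label{sqrt}
\gamma=2z+(1+4z^2)^{1/2},\qquad z=(\gamma-\gamma^{-1})/4\in C^-,
\end{equation}
and the binomial series has integer coefficients. Such generators occur only when $\delta=0$, and then $z\in R$. Hence $R$ is generated by elements $z$ with $z+z^\dg\in\cO$. Subtracting scalars, we can take these elements in $\pi^eE$. This proves (a).

For (b), write the generators as $\pi z'$ with $z'\in E$. The scalar $z'+z'^\dg$ is a sum of two commuting integral elements, so it lies in $\cO$. Thus the $z'$ generate an admissible order $R'\supset R$ which preserves the lattices. We have
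$$R\subset\cO+\pi(R'\cap(K+C^-))+\pi^2R',$$
so that $|R'/R|\ge\dim C^-+2(c^+-1)=c+c^+-2$.

The relations given by a set of algebra generators imply all the others. Hence $N=\pi N'$, where $N'$ is the module of relations for $R'$. So on passing from $R$ to $R'$ the left side of our inequality drops by $\rho$, and the right side by at least $\rho$. We conclude by induction on $v(I)$.
\end{proof}

We shall apply this lemma after replacing $I$ by the union of the atoms involved, and then write $v=v(I)$.

\begin{lem}\label{pair}
Let $S_1$ and $S_2$ be disjoint, each being a large atom or a union of two small atoms. Then $t(E_{S_1},E_{S_2})$ has at most the expected cost.
\end{lem}

\begin{proof}
Put $c_1=c_{S_1}$, $c_2=c_{S_2}$, $c=c_1+c_2$ and $a=c_1c_2/c$. We can assume $4\le c_1\le c_2$, so that $2\le a\le c_1$. We prove that $t:=t(E_{S_1},E_{S_2})\le av$. Here $\rho=c_1c_2=ac$, so by Lemma \ref{scale} we can assume that $R$ is not scalar on $E_{S_1}\oplus E_{S_2}$. If it is scalar on each summand, then $t=0$. So we assume that it is non-scalar on at least one of them.

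Let $F_1=E_{S_1}/R_{S_1}$, $F_2=E_{S_2}/R_{S_2}$, and
$$G=R/(R\cap C_{S_1}+R\cap C_{S_2})\cong R_{S_1}\otimes_RR_{S_2}.$$
Then $v=|G|+|F_1|+|F_2|$. Let $\pi^h$ generate the annihilator of $G$ in $\cO$. It kills $E_{S_1}\otimes_RE_{S_2}$, and this module has a filtration whose graded pieces are quotients of $G$, $F_1$, $F_2$ and $F_1\otimes F_2$. Put $x_j=1+f_j(F_1)\le c_1$ and $y_j=1+f_j(F_2)\le c_2$. We obtain $t\le|G|-h+\sum_{j\le h}x_jy_j$. Since $|G|\ge h$, it follows that
\begin{equation}\label{levels}
av-t\ge\sum_{j\le h}\phi(x_j,y_j)+\sum_{j>h}a(x_j+y_j-2),\qquad\phi(x,y)=a(x+y-1)-xy.
\end{equation}

Let $\beta=2a-c_1$, so that $0\le\beta\le\min\{a,2a-2\}$. The function $\phi$ is affine in each variable, and
\begin{gather*}
\phi(x,1)=(a-1)x,\qquad\phi(1,y)=(a-1)y,\qquad\phi(c_1-1,c_2)=c_2-2a\ge0,\\
\phi(c_1,c_2-1)=-\beta,\qquad\phi(2,c_2-1)=(a-2)c_2+2\ge\beta,\\
\phi(c_1-1,c_2-1)=\beta+\big((c_2-c_1)^2+c_1^2-c\big)/c\ge\beta.
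\end{gather*}
Hence the $j$-th term of (\ref{levels}) is
\begin{itemize}
\item at least $0$ if $x_j<c_1$;
\item at least $-\beta$ if $x_j=c_1$ and $y_j<c_2$;
\item at least $\beta$ if $2\le x_j<c_1$ and $y_j<c_2$.
\end{itemize}

Let $e$ be the number of $j$ with $x_j=c_1$. If $e=0$, we are done. Otherwise $R_{S_1}\subset\cO+\pi^eE_{S_1}$. Then $R$ is not scalar on $E_{S_2}$, so $y_j<c_2$ for all $j$. As $c^+_{S_1}\ge2$, Lemma \ref{scale}(a) shows that $F_1$ surjects onto $\cO/\pi^{2e}$. Thus $2\le x_j<c_1$ for $e<j\le2e$, and these $e$ terms compensate for the first $e$.
\end{proof}

For a single small atom there is a slight loss, which will be recovered later.

\begin{lem}\label{small}
Let $U$ be a unit of a small atom $S_1$, and let $L$ be a lattice of rank $n$ belonging to another atom $S_2$. Put $c_1=c_{S_1}\in\{2,4\}$, $c_2=c_{S_2}$, $c=c_1+c_2$, and assume $c_1\le c_2$. Then
\begin{equation}\label{smalleq}
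t(U,L)\le\frac{2n}c\,v+\frac{2\max\{n-c_1,0\}}{c(c_1-1)}\,v(S_1).
\end{equation}
So $t(U,L)$ has at most the expected cost $n$ if $n\le c_1$, and cost at most $n+\frac1{2c_1}$ in general.
\end{lem}

\begin{proof}
Let $M=U\oplus L$. If $S_2$ is of kind $\GL_n$, add to $M$ the dual lattice of $L$, which has the other type. Since $\rho=2n$, we can assume that $R$ is not scalar on $M$.

Let $J=R\cap C_{S_2}$, $q=|L/JL|$ and $w=v-v(S_1)$. The image of $J$ in $\End(L)$ lies in $\Hom(L,JL)$, so it has colength at least $nq$. For the kind $\GL_n$ the same holds in the other factor, because $J^\dg=J$. By (\ref{incr}) we get $q\le nw/c_2$. As $J$ kills $U$, we have $t(U,L)\le2q$.

Let $e\ge0$ be the largest integer such that $R$ acts on $U/\pi^eU$ by scalars. Then $v(S_1)\ge(c_1-1)e$, and $U/Rx\cong\cO/\pi^e$ for a suitable $x\in U$. If $e>0$, then $(U/Rx)\otimes_RL$ is generated by $n-1$ elements, for otherwise $R$ would be scalar on $M$. The image of $Rx\otimes_RL$ in $U\otimes_RL$ is a quotient of $L/JL$. Therefore
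\begin{equation}\label{qe}
t(U,L)\le q+(n-1)e.
\end{equation}
Averaging the two bounds with weights $1-2c_1/c$ and $2c_1/c$ gives
$$t(U,L)\le\frac{2n}cw+\frac{2c_1(n-1)}{c(c_1-1)}v(S_1),$$
which implies (\ref{smalleq}). For $n>c_1$ the cost exceeds $n$ by at most $2(n-2)/(n^2+2)\le\frac14$ if $c_1=2$, and by at most $4(n-4)/(3n^2+12)\le\frac18$ if $c_1=4$.
\end{proof}

\begin{lem}\label{self}
Let $I$ be a single atom $\Sp_n$ or $\Or_n$ with $n\ge4$, and let $L$ be a lattice. Then $t(L)\le av+\delta$, where
$$a=\frac14\ \text{ for }\Sp_4,\qquad a=\frac{n^2-2n-1}{2n^2}\ \text{ for }\Sp_n,\ n\ge6,\qquad a=\frac{n^2-2n+2}{2n^2}\ \text{ for }\Or_n.$$
For $\Sp_4$ one can take $a=7/32$ if $R$ is not scalar on $L$.
\end{lem}

\begin{proof}
The ratio $\rho/(c+c^+-2)$ equals $(n-2)/(3n-4)$ for $\Sp_n$ and $n/(3n+4)$ for $\Or_n$. It does not exceed the displayed value of $a$, so we can assume that $R$ is not scalar on $L$.

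Call a tuple of vectors of $L$ {\sl general} if its reduction modulo $\pi$ lies in a suitable dense Zariski open set. A polynomial attains its least valuation at general points. Applying this to Fitting ideals, we see that $F=L/Rx$ is the same, up to isomorphism, for all general $x$. Put $\sigma=|F|$ and $s_j=f_j(F)$, and let $\pi^e$ generate the annihilator of $F$. Since $R$ is not scalar, $1\le s_j\le n-2$ for $1\le j\le e$. In the same way $|L/(Ry+\cO x)|\le\sigma-e$ for general $(x,y)$. In other words, for such a pair
\begin{equation}\label{gen}
\alpha\in\cO,\quad\alpha x\in Ry\quad\Longrightarrow\quad\alpha\in\pi^e\cO.
\end{equation}

Fix a general basis $x_1,\dots,x_n$ of $L$. Let $J_j\subset R$ be the annihilator of $x_1,\dots,x_j$, and $J_0=R$. Then $v=\sum_j|L/J_{j-1}x_j|$. If $j\ge2$ and $\alpha x_j=rx_j$ with $r\in J_{j-1}$, then $\alpha x_j=r(x_1+x_j)$. So $|Rx_j/J_{j-1}x_j|\ge e$ by (\ref{gen}), and
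\begin{equation}\label{lower}
v\ge n\sigma+(n-1)e=\sum_{j\le e}(ns_j+n-1).
\end{equation}

Let $\zeta_j$ be the colength of $R\cap\Hom(L,\cO x_j)$ in $\Hom(L,\cO x_j)$. Then $\sum\zeta_j\ge v$. Let $x$ be a basis vector for which this colength takes its largest value $\zeta$. If $y\mapsto\varphi(y)x$ belongs to $R$, then $\varphi(y)\in\pi^e\cO$ for general $y$ by (\ref{gen}), and hence for all $y$. Thus
\begin{equation}\label{zeta}
\zeta\ge ne,\qquad\zeta\ge v/n.
\end{equation}

Let $\lambda$ be the form defining $\dg$, scaled so that $\lambda(L,L)=\cO$. Since $x$ is general, $\lambda(x,L)=\cO$, and in the symmetric case $\lambda(x,x)$ divides $2$. Let $L_x=L\cap x^\perp$, and let $J$ be the annihilator of $x$ in $R$. Then $J^\dg=R\cap\Hom(L,L_x)$. The image of $R$ in $\Hom(L,L/L_x)\cong\Hom(L,\cO)$ is $\lambda(Rx,\cdot)$, which has colength at least $\sigma$.

Let $Y_1$ be the image of $x\wedge L$ in $\wedge^2_RL$. It is a quotient of $L/(J^\dg L+\cO x)$, and $\wedge^2_RL/Y_1$ is a quotient of $\wedge^2F$.

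In the symmetric case put $\tau=|L_x/J^\dg L|$. Then $|Y_1|\le\tau+\delta$. As $J^\dg\subset\Hom(L,J^\dg L)$, we have $v\ge n\tau+\sigma$.

In the alternating case put $\tau=|L_x/(J^\dg L+\cO x)|$. The module $Y_1$ has rank one, since $\lambda$ does not vanish on it. So its torsion has length at most $\tau$. The filtration $\Hom(L,\cO x)\subset\Hom(L,L_x)\subset\End(L)$ now gives $v\ge\zeta+n\tau+\sigma$.

Put $\eta=1$ in the alternating case and $\eta=0$ in the symmetric case. We have shown that
\begin{equation}\label{tL}
t(L)-\delta\le\frac{v-\sigma-\eta\zeta}n+|{\wedge^2F}|\le\frac vn+\sum_{j\le e}\psi(s_j),\qquad\psi(s)=\binom s2-\frac sn-\eta.
\end{equation}
The function $\psi$ is convex, $\psi(1)<0$, and
$$\psi(n-2)=\frac{n-4}{2n}(n^2-n-1)+\frac12-\eta.$$
For the displayed values of $a$ we have $a\ge1/n$, and the inequality $\psi(s)\le(a-1/n)(ns+n-1)$ holds at $s=1$ and at $s=n-2$. So it holds in between, and (\ref{lower}) gives $t(L)\le av+\delta$.

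For $\Sp_4$ let $e'=|{\wedge^2F}|$. As $F$ is generated by two elements, $e'\le e$ and $\sigma\ge2e'$. By (\ref{zeta}) we have $\zeta\ge2e'+v/8$. The first inequality of (\ref{tL}) now gives $t(L)-\delta\le7v/32$.
\end{proof}

\begin{lem}\label{unit}
If $W$ is a unit, then $t(W)$ has at most the expected cost. If $W$ is not of kind $\GL_1$, $\GL_2$, $\Sp_2$ or $\Sp_4$, then this bound can be lowered by $1/4$ for each lattice in $W$.
\end{lem}

\begin{proof}
For small atoms $\wedge^2_RW=\wedge^2W$, so $t(W)=0$. For $\Sp_n$ with $n\ge4$, Lemma \ref{self} gives the cost $an^2/2$. This is $2$ for $n=4$, and $n(n-2)/4-1/4$ for $n\ge6$.

In the remaining cases $W=L\oplus L'$, and the expected cost is $n(n-1)$.

Consider the kind $\Or_n$. We claim that $t(L,L')\le(1-1/n)v$. Here $\rho/(c+c^+-2)=(2n+2)/(3n+4)<1-1/n$, so we can assume that $R$ is not scalar on $W$. As $L$ and $L'$ have the same type, $R$ is then non-scalar on one of them, and the claim follows from Lemma \ref{row}. With Lemma \ref{self} we find that $t(W)$ has cost at most
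$$\frac{n(n-1)}2+\frac{n^2-2n+2}2\le n(n-1)-1.$$

Consider the kind $\GL_n$. We claim that $t(W)\le av$, where $a=1/2$ for $n=2$ and $a=(1-\frac1n)(1-\frac1{4n})$ for $n\ge3$. The resulting costs, $2$ and $(n-1)(n-\frac14)$, are as required. We have $\rho=(2n+1)(n-1)\le a(3n^2-2)$, so we can assume that $R$ is not scalar on $W$.

Let $L$ have type $i$. Put $v_0=v(\{i\})=v(\{i^*\})$, $w=v-v_0\ge v/2$ and $J=R\cap C_{\{i\}}$. Then $Z=L/JL$ has length at most $w/n$. As $J^\dg$ kills $L$, we have $\wedge^2_RL=\wedge^2_RZ$. Thus $t(L)\le\frac{n-1}{2n}w$, and the same holds for $L'$.

If $R$ is scalar on both $L$ and $L'$, then the two characters differ, so neither is $\dg$-invariant. In this case $t(L)=t(L')=0$, and $t(W)\le v_0\le v/2$ by Lemma \ref{row}.

Otherwise we can assume that $R$ is not scalar on $L$. Then $t(L,L')\le(1-\frac1n)v_0$, which settles the case $n=2$. Let $n\ge3$, and let $x\in L$ be general. Then $|Z/\cO x|\le(1-\frac1n)|Z|$, and $Z/Rx$ is generated by $n-2$ elements. Hence
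$$t(L)\le|Z/\cO x|+|{\wedge^2(Z/Rx)}|\le\frac{n-1}2|Z/\cO x|\le\Big(1-\frac1n\Big)^2\frac w2.$$
Adding up, we get $t(W)\le(1-\frac1n)(v-\frac w{2n})\le av$.
\end{proof}

\begin{lem}\label{exc}
Let $U$ be a unit of kind $\GL_1$ and $L$ a unit of kind $\Sp_4$. Then $t(U,L)+t(L)$ has at most the expected cost, which is $6$.
\end{lem}

\begin{proof}
We use the notation of the proof of Lemma \ref{small}. Here $c=18$, $c^+=7$ and $\rho=13$. It is enough to prove that $t(U,L)+t(L)\le\frac23v+\delta$, and by Lemma \ref{scale} we can assume that $R$ is not scalar on $U\oplus L$.

If $R$ is scalar on $L$, then either $t(U,L)=0$ or $e=0$. So $t(U,L)\le v/4$ by (\ref{qe}), while $t(L)\le v/4+\delta$.

If $R$ is not scalar on $L$, then $t(L)\le\frac7{32}w+\delta$ by Lemma \ref{self} and (\ref{incr}). Also (\ref{smalleq}) reads $t(U,L)\le\frac49w+\frac23v(S_1)$. It remains to note that $\frac49+\frac7{32}<\frac23$.
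\end{proof}

\begin{proof}[End of proof of Proposition $\ref{main}$]
We first reduce to the case where $m_i\le n_i$ for all $i$. Write $M=M'\oplus M''$, where $M'$ has $m_j'=\min\{m_j,n_j\}$ lattices of type $j$. For $0<u<1$ let $S(u)=\{j:m_j'>un_j\}$.

If $L$ is one of the lattices of $M''$, of type $i$, then $i^*\in S(u)$ for all $u$. Among the lattices of type $j$ in $M'$ choose $L_j$ with $t(L,L_j)$ largest. By Lemma \ref{row},
$$t(L,M')\le\int_0^1\sum_{j\in S(u)}n_jt(L,L_j)\,du\le\rk L\int_0^1v(S(u))\,du.$$
Since $\int_0^1c_{S(u)}du=\rk M'$, we see that $t(M'',M')$ has at most the expected cost. By induction on the rank we can assume that $M=M'$.

Decompose $M$ into units. By (\ref{add}), $t(M)$ is the sum of the terms $t(W)$, and of the terms $t(W,W')$ over all pairs of distinct units. The term $t(W,W')$ has at most the expected cost in each of the following cases:
\begin{itemize}
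\item $W$ and $W'$ belong to the same atom, by Lemma \ref{row};
\item they belong to different large atoms, by Lemma \ref{pair};
\item they belong to different small atoms, by Lemma \ref{small}.
\end{itemize}
Also $t(U)=0$ for every small unit $U$. It remains to show, for each large unit $W$, that
\begin{equation}\label{rest}
t(W)+\sum_{U\text{ small}}t(U,W)
\end{equation}
has at most the expected cost.

Cut the sum over $U$ into {\sl pieces}. A unit of kind $\Sp_2$ gives one piece $t(U,W)$, and a unit of kind $\GL_1$ gives two pieces $\frac12t(U,W)$. A piece coming from an atom $S$ then equals $\frac12t(E_S,W)$, where $E_S$ is formed from $U$. Each atom gives at most two pieces, because $m_i\le n_i$. By Lemma \ref{pair}, the sum of two pieces from different atoms has at most the expected cost. Remove such pairs for as long as possible.

The pieces that are left come from a single atom. By Lemma \ref{small} their total cost exceeds the expected one by at most $1/4$ for each lattice in $W$. By Lemma \ref{unit} this is made up by $t(W)$, unless $W$ is of kind $\GL_2$ or $\Sp_4$. In those cases there is no excess, except when $W$ is of kind $\Sp_4$ and the pieces come from a unit $U$ of kind $\GL_1$. Then what is left of (\ref{rest}) is
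$$\theta\,(t(U,W)+t(W))+(1-\theta)\,t(W),\qquad\theta\in\{\tfrac12,1\},$$
and we conclude by Lemmas \ref{exc} and \ref{unit}.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

We return to the notation of Section \ref{s2}.

\begin{sect}
Write $C\otimes\ov\Q=\prod_{i\in I}\End(V_i)$ and $V\otimes\ov\Q=\bigoplus V_i^{m_i}$. The polarization is a non-degenerate alternating form. Hence $m_i=m_{i^*}$, and $m_i$ is even for the atoms $\Or_n$. For such an atom $n$ is even, because the complex structure is an invertible element of $C^-\otimes\R$. Moreover $n\ne2$, because $C$ is generated by the Lie algebra of the Hodge group, which lies in $C^-$. So the hypotheses of Section \ref{s3} on atoms and multiplicities are satisfied.

The simple factors of $C$ over $\Q$ divide $I$ into {\sl blocks}. Each block is stable under $i\mapsto i^*$, and the kind and the multiplicity are constant on it.

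For a prime $\ell$, take for $K$ a finite extension of the completed maximal unramified extension of $\Q_\ell$ which splits $C$. Let $\cO$ be its ring of integers. We multiply all lengths by $\log\ell/|\cO/\ell|$, so that $F\otimes\cO$ has length $\log\#F$ for a finite $\Z_\ell$-module $F$. Let $v_\ell(S)$ be the resulting value of $v(S)$ for the order $R\otimes\cO$. If $S$ is a union of blocks, Proposition \ref{disc} says that
\begin{equation}\label{budget}
\sum_\ell v_\ell(S)\le\tfrac12c_S\log D+O(1).
\end{equation}
\end{sect}

Filter $\Lambda\otimes\cO$ by saturated $R$-submodules whose successive quotients $L_1,\dots,L_s$ are lattices in simple $C\otimes K$-modules. Let $t_\ell=t(L_1\oplus\dots\oplus L_s)$.

\begin{lem}\label{graded}
We have $\log\#B(\ell)\le t_\ell$.
\end{lem}

\begin{proof}
Let $0\to Y'\to Y\to Y''\to0$ be an exact sequence of $\cO$-lattices with $\Ga$-action, where $Y\otimes K$ is semisimple. Then $Y'_\Ga\to Y_\Ga\to Y''_\Ga\to0$ is exact, and the kernel of the first map is torsion. So the length of the torsion of the coinvariants is subadditive.

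The lattice $Y=\wedge^2(\Lambda\otimes\cO)(-1)$ has a filtration with quotients $\wedge^2L_a(-1)$ and $(L_a\otimes L_b)(-1)$, $a<b$. Since $\gamma^\dg=\chi_\ell(\gamma)\gamma^{-1}$, their coinvariants are $\wedge^2_RL_a$ and $L_a\otimes_RL_b$. Now apply Lemma \ref{brauer}.
\end{proof}

\begin{lem}\label{sum}
We have $\sum_\ell t_\ell\le g(g-1)\log D+O(1)$.
\end{lem}

\begin{proof}
The order $R\otimes\cO$ is spanned by the elements $\gamma_0=\chi_\ell(\gamma)^{-1/2}\gamma$, which satisfy $\gamma_0\gamma_0^\dg=1$. So it is admissible if $\ell$ is odd.

Let $\ell=2$. As $\Ga$ fixes the points of order $8$, we can choose $\gamma_0\equiv1\bmod4$. Then (\ref{sqrt}) holds for $\gamma_0$, so $R\otimes\cO$ lies in the order generated by the elements $z=(\gamma_0-\gamma_0^{-1})/4$. By Nakayama's lemma this order is spanned by words of length at most $c=\dim C$. Hence the elements $4z$ generate an admissible order between $4^cR\otimes\cO$ and $R\otimes\cO$. Passing to it does not decrease $t_2$, and increases each $v_2(S)$ by $O(1)$.

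Proposition \ref{main} now gives numbers $a_S\ge0$, independent of $\ell$, with $\sum a_Sc_S\le2g(g-1)$ and
$$t_\ell\le\sum_Sa_Sv_\ell(S),$$
up to an error $O(1)$ when $\ell=2$. The same holds after relabelling $I$ by a permutation that commutes with $i\mapsto i^*$ and preserves each block. Averaging over these permutations, we can assume that $p_i=\sum_{S\ni i}a_S$ is constant on each block.

Number the types $1,\dots,N$ so that $p_1\ge\dots\ge p_N$, and put $p_{N+1}=0$ and $I_j=\{1,\dots,j\}$. By (\ref{incr}) and the sentence following it,
$$v_\ell(S)\le\sum_{j\in S}\big(v_\ell(I_j)-v_\ell(I_{j-1})\big).$$
Therefore
$$\sum_Sa_Sv_\ell(S)\le\sum_j(p_j-p_{j+1})\,v_\ell(I_j).$$
If $p_j\ne p_{j+1}$, then $I_j$ is a union of blocks. So we can sum over $\ell$ using (\ref{budget}). It remains to note that $\sum_j(p_j-p_{j+1})c_{I_j}=\sum_Sa_Sc_S$.
\end{proof}

\begin{proof}[End of proof of Theorem $\ref{t1}$]
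By Lemmas \ref{graded} and \ref{sum} we have $\#B\ll D^{g(g-1)}$. The implied constant is effective, as are those of \cite{GR14}. The kernel of multiplication by $\nu(A)$ on $\Br(\ov A)$ has order at most $\nu(A)^{g(2g-1)}$. Thus (i) and (ii) follow from Lemma \ref{brauer}.

Let $A=E^g$, where $E$ is an elliptic curve with complex multiplication, which we can assume to be defined over $k$. Let $N$ be a product of distinct odd primes that split in the CM field and do not divide the conductor of $\End(E)$. The $N$-torsion of $E$ is the sum of two characters $\psi,\psi':\Ga\to(\Z/N)^\times$ whose product is the cyclotomic character. So $\Ga$ acts on $\H^2(\ov A,\mu_N)$ through $\psi/\psi'$. This action becomes trivial over an extension $k'/k$ of degree at most $\varphi(N)$.

The map $\H^2(A_{k'},\mu_N)\to\H^2(\ov A,\mu_N)$ is surjective. Indeed, in the Hochschild--Serre spectral sequence the differential with values in $\H^2(k',\H^1(\ov A,\mu_N))$ vanishes, because $[-1]$ acts by $1$ on its source and by $-1$ on its target. The differential with values in $\H^3(k',\mu_N)$ vanishes because $A$ has a rational point.

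Hence $\Br(A_{k'})/\Br_1(A_{k'})$ contains the $N$-torsion of $\Br(\ov A)$. Since $\NS(\ov A)$ has rank $g^2$, this subgroup has order $N^{g(g-1)}$. Finally, $N/\varphi(N)$ is unbounded, because the sum of the reciprocals of the split primes diverges.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{fg}$]
Let $X$ be a torsor under $A$. Extend $A$ to an abelian scheme over a smooth integral $\Q$-variety $S$ with function field $k$. There is a closed point $s\in S$ such that $\ov{A_s}$ and $\ov A$ have the same Picard number \cite[Thm.~1.1]{MP}.

Specialization identifies the groups $\H^2(\cdot,\Z_\ell(1))$ of these two varieties, in which $\NS\otimes\Z_\ell$ is saturated. So it identifies $\Br(\ov X)=\Br(\ov A)$ with $\Br(\ov{A_s})$, compatibly with the map $\Gal(\ov\Q/\Q(s))\to\pi_1(S)$. The image of $\Gal(\ov k/k')$ in $\pi_1(S)$ has index at most $m$. Its preimage in $\Gal(\ov\Q/\Q(s))$ therefore corresponds to an extension of $\Q(s)$ of degree at most $m$. Apply Theorem \ref{t1}(ii) to $A_s$ over this extension.
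\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s5}

In this section $\ov A$ is of CM type, so that $C$ is a product of CM fields.

\begin{lem}\label{cm}
We have $\log\#\Br(\ov X)^\Ga\le\sum_\ell t_\ell$, and the numbers $t_\ell$ depend only on the $k$-isogeny class of $A$.
\end{lem}

\begin{proof}
All the $L_a$ have rank one. Hence $t_\ell$ is the sum of the lengths of $\cO(\psi)_\Ga$, where $\psi$ runs over the non-trivial characters of $\Ga$ in $\wedge^2(V\otimes K)(-1)$, counted with multiplicity. This proves the second assertion.

The $\ell$-primary part of $\Br(\ov X)^\Ga$ is dual to $Y_\Ga$, where $Y\subset\wedge^2T_\ell(A)(-1)$ is the annihilator of $\NS(\ov A)$. The lattice $Y\otimes\cO$ has a filtration whose quotients are exactly these $\cO(\psi)$. This proves the first assertion.
\end{proof}

\begin{proof}[End of proof of Theorem $\ref{t2}$]
Let $\cO_C$ be the maximal order of $C$. The lattice $\cO_C\Lambda$ is $R$-stable, so it defines an abelian variety $A'$ which is $k$-isogenous to $A$. This lattice is a direct sum of fractional ideals. Hence $\ov{A'}$ is a product of simple abelian varieties, each having CM by the ring of integers of a factor of $C$. The discriminants of these fields are at most $\Delta=\Delta(R)$ in absolute value.

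The height of a simple abelian variety of bounded dimension with CM by the ring of integers of $F$ is $\ll_\varepsilon|{\rm disc}\,F|^\varepsilon$. This consequence of the averaged Colmez formula is due to Tsimerman \cite[Cor.~3.3]{Ts}. Thus $h(A')\ll_\varepsilon\Delta^\varepsilon$, and Proposition \ref{disc} for $A'$ gives
$$\Delta^{1/\dim C}\ll_\varepsilon d\max\{\Delta^\varepsilon,\log d\}.$$
Taking $\varepsilon$ small we get $\Delta\ll d^{2\dim C}$. It follows that $D(A'/k)\ll_\varepsilon d^{1+\varepsilon}$ for every $\varepsilon>0$. The theorem now follows from Lemma \ref{cm} and from Lemma \ref{sum} applied to $A'$.
\end{proof}

\end{document}
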